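\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ok}{{\overline k}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\gal}{\mathrm{gal}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\fsyn}{\mathrm{fsyn}}
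\newcommand{\iso}{\buildrel{\sim}\over{\longrightarrow}}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\LAlb}{LAlb}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{Th}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\newtheorem{cor}[pr]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[pr]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{1-motives as integral Voevodsky motives}
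\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{1-motives, Voevodsky motives, abelian varieties, finite syntomic transfers.}
\subjclass[2020]{Primary 14F42, 14C15; Secondary 14C22, 14K05.}

\begin{abstract}
We compute all $\Ext$ groups from an abelian variety to $\bZ$, to $\bG_m$ and to another abelian variety in the category of Nisnevich motives with integral coefficients. We deduce Vologodsky's conjecture that the derived category of 1-motives embeds fully faithfully into Galois motives, and we show that the derived Albanese functor is a monoidal localization. The results hold over every perfect field with no prime inverted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{1-motives and Galois motives.}\label{int.gal}
Let $k$ be a perfect field of exponential characteristic $p$, and let $A$ be a subring of $\bQ$. A 1-motive $[\Lambda\to G]$ over $k$ is a complex of homotopy invariant sheaves with transfers, so it defines an object of Voevodsky's category $DM^{\eff}(k;A)$. For $A=\bQ$ this gives a full embedding of the derived category of 1-motives, as announced by Voevodsky (\cite{voe1}, \S 3.4) and proved by Orgogozo (\cite{or}). Barbieri-Viale and Kahn (\cite{bk}) obtained a full embedding with coefficients in $\bZ[1/p]$ by passing to the \'etale topology. Their embedding, however, acquires a left adjoint only after tensoring with $\bQ$.

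Vologodsky (\cite{vol}) found a setting in which the adjoint exists integrally. Call a short sequence in $\cM_1(k;A)=\cM_1(k)\otimes A$ {\it exact} if its graded pieces for the weight filtration become split exact over an algebraic closure $\ok$. Keep the Nisnevich topology, but divide $DM^{\eff}(k;A)$ by the objects that vanish over $\ok$. The quotient is the category $DM^{\eff}_{\gal}(k;A)$ of {\it Galois motives}; for $k=\ok$ it is Voevodsky's category itself. Placing $\Lambda$ in degree $0$ and $G$ in degree $1$, one gets a triangulated functor
\begin{equation}\label{iota}
\iota: D^b(\cM_1(k;A))\to DM^{\eff}_{\gal}(k;A).
\end{equation}
Vologodsky conjectured (\cite{vol}, Remark 4.6) that $\iota$ is fully faithful. Our main result, Theorem \ref{th.ff}, proves this conjecture:

\medskip
{\it For every perfect field $k$ and every subring $A\subset\bQ$, in particular for $A=\bZ$, the functor (\ref{iota}) is fully faithful.}

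\subsection{Ext groups of an abelian variety.}\label{int.ext}
The difficulty lies in the morphisms out of an abelian variety $Y$. Rationally, $Y$ is a direct summand of the motive of a curve, and these morphisms can be read off from the cohomology of the curve. Integrally, no such reduction is available. An isogeny is usually not an epimorphism of Nisnevich sheaves, and a very general principally polarized complex abelian variety of dimension at least $4$ is not a direct factor of a product of Jacobians (\cite{egs}, \cite{voi}).

In Theorem \ref{th.ext} we compute these morphisms in $DM^{\eff}(k;\bZ)$, before passing to Galois motives. If $Y'$ is a second abelian variety and $Y^\circ$ is the dual of $Y$, then
$$\RHom(Y,\bZ)=0,\qquad \RHom(Y,Y')=\Hom(Y,Y'),$$
$$\Hom(Y,\bG_m[i])=
\begin{cases}
Y^\circ(k) & \text{if } i=1,\\
C(Y) & \text{if } i=2,\\
0 & \text{otherwise.}
\end{cases}$$
Here $C(Y)$ is the group of symmetric homomorphisms $Y\to Y^\circ$ modulo those which come from line bundles on $Y$. It vanishes for $k=\ok$. In general it is the subgroup of $H^1(k,Y^\circ)$ formed by the classes of Poonen and Stoll (\cite{ps}), which thus appear as motivic $\Ext^2$ classes (Remark \ref{rem.ps}).

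\subsection{Finite syntomic transfers.}\label{int.fsyn}
To compute $\Ext$ groups of a commutative group scheme among abelian sheaves, Breen (\cite{br}) resolves it by its cartesian powers. The analogue in the presence of transfers is a resolution by iterated symmetric powers, in the spirit of \cite{voe3}. These varieties are singular, and in positive characteristic they do not represent finite correspondences. We use instead the finite syntomic transfers of Elmanto, Hoyois, Khan, Sosnilo and Yakerson (\cite{e2}). The $n$-th term of the resolution of $Y$ is then the {\it smooth} stack of towers
$$Z_n\to Z_{n-1}\to\cdots\to Z_0$$
of finite syntomic morphisms equipped with a map $Z_n\to Y$.

The argument has three steps. First, changing the transfers does not change the groups in question (Proposition \ref{compare}). Second, the part of the cohomology of these stacks that we need is already seen on \'etale towers (Proposition \ref{stackcoh}). The idea of studying low slices through the birational geometry of moduli of finite syntomic schemes is due to Bachmann and Elmanto (\cite{be}). Third, \'etale towers are described by rooted trees, and the resulting complex is computed by a homotopy that prunes the trees (Lemma \ref{prune}).

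\subsection{Motivic Albanese functor.}\label{int.alb}
When $p$ is invertible in $A$, Vologodsky constructed a left adjoint
$$\LAlb_A: DM^{\eff}_{\gm,\gal}(k;A)\to D^b(\cM_1(k;A))$$
to $\iota$ on geometric Galois motives (\cite{vol}, Th. 1). The hypothesis on $p$ comes from Bondarko's theorem that smooth projective varieties generate all geometric motives (\cite{bon}). In Theorem \ref{th.alb} we remove it. We also prove that $\LAlb_A$ extends to the tensor triangulated category generated by geometric motives and 1-motives, and identifies $D^b(\cM_1(k;A))$ with the quotient of that category by a tensor ideal. This equips the derived category of 1-motives with an integral tensor product. The version up to isogeny is due to Barbieri-Viale and Kahn (\cite{bk}).

\begin{rem}
We avoid Bondarko's theorem; we do not extend it. The existence of the Chow weight structure on $DM^{\eff}_{\gm}(k;\bZ)$ in positive characteristic is not proved here. Nor do we treat the other question in (\cite{vol}, Remark 4.6), whether the image of $\iota$ consists of geometric motives. Compactness of $Y$ is never assumed.
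\end{rem}

{\bf Conventions.} Smooth schemes are separated and of finite type over the ground field. Categories of motives are unbounded and carry their usual enhancements to stable $\infty$-categories. We write $\RHom$ for the mapping complex or spectrum and $\uHom$ for the internal Hom of effective motives. Limits, colimits and totalizations are homotopical. For a sheaf $N$, the symbol $R\Gamma(X,N)$ denotes Nisnevich cohomology.

\section{Some Homological Algebra.}\label{h.a}

\subsection{Towers of finite sets.}\label{s.towers}
A {\it tower} of height $n\geq 0$ is a diagram of finite sets
$$t=(S_n\to S_{n-1}\to\cdots\to S_0),\qquad |S_0|=1.$$
The maps need not be surjective, and $S_i$ may be empty for $i>0$. For $s\in S_1$, the fibers over $s$ form a tower $t_s$ of height $n-1$. For $1\leq i\leq n$, let $\partial_i t$ be the tower obtained by omitting $S_i$.

Let $F$ be a contravariant functor from finite sets and {\it partially defined} maps to abelian groups. Put
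$$C^n(F)=\prod_t F(S_n)^{\Aut(t)},$$
where $t$ runs over the isomorphism classes of towers of height $n$. Thus a cochain assigns an element $c(t)\in F(S_n)$ to every tower, compatibly with isomorphisms. For $c\in C^{n-1}(F)$ set
\begin{equation}\label{diff}
(dc)(t)=\sum_{s\in S_1}\rho_s^*\,c(t_s)+\sum_{i=1}^{n-1}(-1)^i c(\partial_it)+(-1)^n\pi^*c(\partial_nt).
\end{equation}
Here $\pi$ is the map $S_n\to S_{n-1}$, and $\rho_s$ is the partial map from $S_n$ to its fiber over $s$ which is the identity on that fiber and is undefined elsewhere. This defines a complex $C^\bullet(F)$. It is a relative of the functor homology used by Pirashvili to describe Andr\'e--Quillen homology (\cite{pi}).

We need two examples. For an abelian group $B$, let $\Lin_B(S)$ be the group of functions $S\to B$. For an abelian group $Q$ with an involution $q\mapsto q^*$, let
$$\Sym_Q(S)=\{\lambda:S\times S\to Q \;|\; \lambda(s',s)=\lambda(s,s')^*\}.$$
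In both cases a partial map acts by pullback followed by extension by zero.

\begin{lm}\label{prune}
The cohomology of $C^\bullet(\Lin_B)$ is $B=C^0(\Lin_B)$ in degree $0$ and vanishes in all other degrees. The complex $C^\bullet(\Sym_Q)$ is acyclic.
\end{lm}

\begin{proof}
For $r=1,2$ we define a pointed simplicial set $X^{(r)}$. Apart from the base point, its $n$-simplices are the isomorphism classes of towers of height $n$ with an ordered $r$-tuple of elements of $S_n$. We call these elements {\it marks}; they may coincide.

Let $\theta:[m]\to[n]$ be monotone. If all the marks of $t$ have the same image $s\in S_{\theta(0)}$, then $\theta^*t$ is the tower whose $i$-th term is the fiber of $S_{\theta(i)}$ over $s$, marked by the images of the marks. Otherwise $\theta^*t$ is the base point. By (\ref{diff}), $C^\bullet(\Lin_B)$ is the complex of $B$-valued cochains on $X^{(1)}$ that vanish at the base point. Likewise, $C^\bullet(\Sym_Q)$ is the complex of $\bZ/2$-equivariant $Q$-valued cochains on $X^{(2)}$ that vanish at the base point, where $\bZ/2$ interchanges the marks.

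Given a marked tower $t$ and a monotone map $\alpha:[n]\to[1]$, let $h(t,\alpha)$ be the subtower in which $S_i$ is kept if $\alpha(i)=0$, and is replaced by the set of images of the marks if $\alpha(i)=1$. We have
$$\theta^*h(t,\alpha)=h(\theta^*t,\alpha\theta).$$
Indeed, both sides are the base point if the marks have different images in $S_{\theta(0)}$. Otherwise the $i$-th term of either side is the fiber of $S_{\theta(i)}$ over $s$ when $\alpha\theta(i)=0$, and the set of images of the marks when $\alpha\theta(i)=1$. Hence $h$ is a pointed simplicial homotopy $X^{(r)}\times\Delta^1\to X^{(r)}$. It commutes with permutation of the marks, and it is a deformation retraction onto the simplicial subset of {\it pruned} towers, those in which every element is the image of a mark.

For $r=1$ there is one pruned tower of each height. This gives the first assertion. For $r=2$ a pruned tower is determined by the monotone function $i\mapsto |S_i|-1$ from $[n]$ to $[1]$. Sending the base point to the constant function $1$, we identify the pruned simplicial subset with $\Delta^1$, pointed at the vertex $1$ and with trivial action of $\bZ/2$. So $X^{(2)}$ contracts to its base point through equivariant simplicial homotopies, and the second assertion follows.
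\end{proof}

\subsection{A criterion of full faithfulness.}\label{s.eff}
We recall the usual effaceability argument.

\begin{lm}\label{efface}
Let $\cE$ be an exact category and $\Phi:D^b(\cE)\to\cT$ a triangulated functor. Assume that, for all $M,N\in\cE$, the map
$$\Hom(M,N[i])\to\Hom(\Phi M,\Phi N[i])$$
is bijective for $i\leq0$, and that for $i>0$ every element of its target is killed by an admissible monomorphism $N\to N'$. Then $\Phi$ is fully faithful.
\end{lm}

\begin{proof}
We prove bijectivity by induction on $i>0$. An element of the target killed by $N\to N'$ is the boundary of an element of $\Hom(\Phi M,\Phi(N'/N)[i-1])$, so it lies in the image. An element $\xi$ of the source is a Yoneda class, hence the boundary of some $\zeta\in\Hom(M,(N'/N)[i-1])$. If $\Phi\xi=0$, then $\Phi\zeta$ lifts to $\Phi N'[i-1]$. By induction $\zeta$ lifts to $N'[i-1]$, and $\xi=0$. Finally, $\cE$ generates $D^b(\cE)$.
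\end{proof}

\section{Finite syntomic transfers.}\label{s.fsyn}

\subsection{Generalities.}\label{s.gen}
In this section and the next, motives have coefficients in $\bZ$. Let $Corr^{\fsyn}$ be the $(2,1)$-category whose objects are smooth $k$-schemes and whose morphisms from $U$ to $X$ are spans $U\leftarrow Z\to X$ with $Z\to U$ finite syntomic, that is, finite, flat and a local complete intersection. Let $\cD$ be the category of presheaves of spectra on $Corr^{\fsyn}$ whose restriction to $Sm_k$ is an $\bA^1$-invariant Nisnevich sheaf.

Taking the cycle of a span defines a symmetric monoidal functor from $Corr^{\fsyn}$ to Voevodsky's finite correspondences (\cite{e1}, \S 5.3). We get an adjunction
$$\epsilon^*:\cD\rightleftarrows DM^{\eff}(k):\epsilon_*.$$
The functor $\epsilon^*$ is symmetric monoidal. The functor $\epsilon_*$ restricts the transfers; it is conservative and preserves colimits.

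Let $SH(k)$ be the stable motivic homotopy category, $\gamma^*:SH(k)\rightleftarrows DM(k):\gamma_*$ the usual adjunction, and $H\bZ=\gamma_*\one$ the motivic cohomology spectrum. We use the following results. All of them hold integrally over a perfect field.
\begin{enumerate}[(i)]
\item The functor $DM^{\eff}(k)\to DM(k)$ is fully faithful (\cite{voe2}).
\item The category obtained from $\cD$ by inverting the Tate object is equivalent to the category of $MGL$-modules, as a symmetric monoidal category under $SH(k)$. Under this equivalence $\cD$ is the full subcategory of effective modules (\cite{e2}, \S 4.1, Th. 4.1.3 and 4.1.4).
\item The cones of the unit maps $\one\to H\bZ$ and $\one\to MGL$ lie in $SH^{\eff}(k)(1)$ (\cite{le}, Th. 10.5.1; \cite{sp}, \S 3).
\item For a smooth projective morphism $g:X\to S$ of smooth $k$-schemes, of relative dimension $r$, the functors $g_\sharp$ and $g_*(-)(r)[2r]$ from $DM(X)$ to $DM(S)$ are isomorphic (\cite{cd}, Th. 11.4.5). In $SH$ one has $g_\sharp\simeq g_*(-\otimes Th(T_g))$, where $Th(T_g)$ is the Thom object of the relative tangent bundle (\cite{cd}, \S 2.4).
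\end{enumerate}

\subsection{The projection formula.}\label{s.proj}
The next lemma is due to R\"ondigs and {\O}stv{\ae}r in characteristic $0$ (\cite{ro}), and to Hoyois, Kelly and {\O}stv{\ae}r after inverting $p$ (\cite{hko}). We need it integrally, so we derive it from the formalism of \cite{cd}.

\begin{lm}\label{projf}
For every $E\in SH(k)$ the natural map $H\bZ\otimes E\to\gamma_*\gamma^*E$ is an isomorphism.
\end{lm}

\begin{proof}
Both sides commute with colimits, shifts and Tate twists. By Mayer--Vietoris it suffices to treat the suspension spectra of smooth locally closed subschemes $X\subset\bP^r$ with trivial normal bundle. If $X$ is closed in the open set $U\subset\bP^r$, homotopy purity identifies $U/(U\setminus X)$ with a twist and shift of $X_+$. So we may assume that $E=\Sigma^\infty U_+$ for an open immersion $j:U\to\bP^r$. Let $g$ be the projection from $\bP^r$ to the base.

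The adjunction $(\gamma^*,\gamma_*)$ is defined over every smooth $k$-scheme. For a smooth morphism $u$, the functor $\gamma^*$ commutes with $u^*$ and $u_\sharp$. Hence $\gamma_*$ commutes with $u^*$, and there is an exchange map $u_\sharp\gamma_*\to\gamma_*u_\sharp$. The map of the lemma is the composition of exchange maps
\begin{equation}\label{exch}
g_\sharp j_\sharp\gamma_*\one\to g_\sharp\gamma_*j_\sharp\one\to\gamma_*g_\sharp j_\sharp\one.
\end{equation}

Consider the first map. Forgetting transfers commutes with Nisnevich and $\bA^1$-localization, with $\bP^1$-loops and with filtered colimits, hence with spectrification. Therefore $\gamma_*j_\sharp\one$ is the spectrum associated with the presheaves
$$\bZ_{tr}(U\times\bA^n)/\bZ_{tr}(U\times(\bA^n\setminus0)),\qquad n\geq0,$$
where correspondences are taken over $\bP^r$. These presheaves vanish on any connected smooth $\bP^r$-scheme whose structure map does not factor through $U$, because a finite correspondence is surjective over its source. Thus $\gamma_*j_\sharp\one$ lies in the image of the fully faithful functor $j_\sharp$. The map $j_\sharp\gamma_*\one\to\gamma_*j_\sharp\one$ is an isomorphism after applying $j^*$, so it is an isomorphism.

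For the second map, we work with $g:\bP^r_S\to S$ for an arbitrary connected smooth $k$-scheme $S$. Put $L=Th(T_g)^{-1}$, so that $\gamma^*L\simeq\one(-r)[-2r]$ by the Thom isomorphism. By (iv), the functor $\Hom(\one,g_\sharp(-))$ is corepresented by $L$ on $SH(\bP^r_S)$ and by $\gamma^*L$ on $DM(\bP^r_S)$. Let
$$\eta:\one\to g_\sharp L,\qquad \eta':\one\to g_\sharp\gamma^*L$$
be the universal classes. Since $\End(\gamma^*L)=\bZ$, we have $\gamma^*\eta=m\eta'$ for an integer $m$. The map $\eta$ is the unit $\one\to g_*\one\simeq g_\sharp L$, and a section of $g$ provides it with a retraction. Hence $m$ is invertible in $\End_{DM(S)}(\one)=\bZ$, and $\gamma^*\eta$ is a universal class as well.

For $F\in DM(\bP^r_S)$, the composition
$$\Hom(\gamma^*L,F)=\Hom(L,\gamma_*F)\iso\Hom(\one,g_\sharp\gamma_*F)\to\Hom(\one,\gamma_*g_\sharp F)$$
is, by adjunction, the map $\phi\mapsto g_\sharp\phi\circ\gamma^*\eta$. So its last arrow is bijective. The exchange map commutes with smooth base change. Letting $S$ vary, and letting $F$ run over the shifts and twists of the pullback of $j_\sharp\one$, we conclude that the second map in (\ref{exch}) is an isomorphism.
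\end{proof}

\subsection{Comparison of the two kinds of transfers.}\label{s.comp}

\begin{pr}\label{compare}
Let $M,N\in DM^{\eff}(k)$. Assume that, for every smooth $X$,
$$\RHom_\cD\big(\epsilon_*M,\ \epsilon_*\uHom(M(X)(1),N)\big)=0.$$
Then $\RHom(M,N)\iso\RHom_\cD(\epsilon_*M,\epsilon_*N)$.
\end{pr}

\begin{proof}
By Lemma \ref{projf} and (iii), the spectra $\gamma_*M(X)$ are effective. So the right adjoint functor from $DM(k)$ to $MGL$-modules preserves effective objects. By (i) and (ii) it restricts to $\epsilon_*$. Put $H=\epsilon_*\one$. The natural map
\begin{equation}\label{projD}
H\otimes E\to\epsilon_*\epsilon^*E,\qquad E\in\cD,
\end{equation}
is an isomorphism for the generators $MGL\otimes\Sigma^\infty X_+$ by Lemma \ref{projf}, hence for all $E$.

Let $\cD(1)\subset\cD$ be the localizing subcategory generated by the first Tate twists of these generators. It is a tensor ideal. Since $\epsilon^*$ is monoidal, the hypothesis says that
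\begin{equation}\label{hyp}
\RHom_\cD(E\otimes\epsilon_*M,\epsilon_*N)=0\quad\text{for all } E\in\cD(1).
\end{equation}
By (iii), the spectrum underlying $\overline H=\cone(\one\to H)\in\cD$ lies in $SH^{\eff}(k)(1)$. The bar resolution of $\overline H$ by free $MGL$-modules then shows that $\overline H\in\cD(1)$.

Let $K$ be the fiber of the counit $\epsilon^*\epsilon_*M\to M$. We must show that $\RHom(K,N)=0$. By (\ref{projD}), $\epsilon_*K$ is the fiber of a retraction of $\epsilon_*M\to H\otimes\epsilon_*M$, so $\epsilon_*K\simeq\overline H\otimes\epsilon_*M$. As $\epsilon_*$ is conservative and preserves colimits, $K$ is the colimit of its bar resolution (\cite{lu}, \S 4.7.3). The terms of this resolution are
$$(\epsilon^*\epsilon_*)^{n+1}K\simeq\epsilon^*(H^{\otimes n}\otimes\overline H\otimes\epsilon_*M),\qquad n\geq0.$$
By (\ref{hyp}), the functor $\RHom(-,N)$ vanishes on each of them.
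\end{proof}

\section{Ext groups of an abelian variety.}\label{s.ext}

\subsection{The bar resolution.}\label{s.bar}
Lattices and semi-abelian varieties are homotopy invariant Nisnevich sheaves with transfers, and their transfers are unique (\cite{bk}, \S 1; \cite{vol}, \S 4.1). For such a sheaf $G$ and a smooth $X$ we have $\RHom(M(X),G)=R\Gamma(X,G)$, and this is also the Zariski cohomology (\cite{voe1}, \S 3).

If $G$ is $\bZ$ or an abelian variety, then $G(X)$ does not change when $X$ is replaced by a dense open subset, so $R\Gamma(X,G)=G(X)$. For connected $X$, the complex $R\Gamma(X,\bG_m)$ is $k(X)^*\to\mathrm{Div}(X)$. If $P$ is a torsion free abelian group, then $R\Gamma(X,G\otimes P)=R\Gamma(X,G)\otimes P$.

Fix an abelian variety $Y$ over $k$. Restriction from presheaves of spaces on $Corr^{\fsyn}$ to presheaves of spaces on $Sm_k$ is conservative, preserves colimits and has a left adjoint. Let $\sT$ be the resulting monad. It preserves colimits, and for a smooth $X$ the space $\sT X(U)$ is the groupoid of spans $U\leftarrow Z\to X$. The presheaf with transfers $Y$ is the colimit of the free presheaves with transfers on $\sT^nY$, $n\geq0$.

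The category $Corr^{\fsyn}$ is semi-additive. Hence $\Omega^\infty$ is fully faithful on presheaves of connective spectra that take finite sums to products. Since $\epsilon_*Y$ is the presheaf $U\mapsto Y(U)$, we obtain, for every $E\in\cD$,
\begin{equation}\label{bar}
\RHom_\cD(\epsilon_*Y,E)=\Tot E(\sT^\bullet Y).
\end{equation}
Here $E(\cX)=\lim_{U\to\cX}E(U)$ for a presheaf $\cX$ on $Sm_k$. As $E$ is a Zariski sheaf, $E(\cX)$ depends only on the restriction of $\cX$ to affine schemes.

Let $\cS_n$ be the stack which assigns to a $k$-scheme $U$ the groupoid of towers
$$Z_n\to\cdots\to Z_1\to Z_0=U$$
of finite syntomic morphisms. Let $\cY_n$ be the stack of such towers with a map $Z_n\to Y$. The fiber of $\cY_n\to\cS_n$ over a tower is the Weil restriction
$$\cG_U=R_{Z_n/U}(Y\times Z_n).$$
It is a smooth group scheme over $U$ (\cite{blr}, \S 7.6). Its geometric fibers are iterated extensions of a power of $Y$ by vector groups, so they are connected.

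\begin{lm}\label{stacks}
\begin{enumerate}[(a)]
\item The stack $\cS_n$ is a disjoint union of quotients $[B/\mathbf G]$, with $B$ a smooth $k$-scheme and $\mathbf G$ a product of general linear groups.
\item The open substack $\cS_n^{\et}$ of \'etale towers is dense. It is the disjoint union of the classifying stacks of the groups $\Aut(t)$, where $t$ runs over the isomorphism classes of towers of finite sets of height $n$.
\item On smooth affine schemes, $\sT^nY=\cY_n$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix the degrees $d_i$ of $Z_i$ over $U$ and put $\mathbf G=\prod GL_{d_i}$. Towers with a basis of each $\cO_{Z_i}$ are represented by an open subscheme $B$ of the affine scheme of structure constants and algebra homomorphisms. A finite syntomic algebra lifts along any square zero extension of its base ring, since its cotangent complex has projective amplitude $[-1,0]$. So $B$ is smooth, and so is the forgetful map $\cS_n\to\cS_{n-1}$. This proves (a).

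A finite local complete intersection over an algebraically closed field is smoothable, so $\cS_1^{\et}$ is dense in $\cS_1$. By induction and smoothness, the preimage of $\cS^{\et}_{n-1}$ is dense in $\cS_n$. Its geometric fibers over $\cS_{n-1}^{\et}$ are powers of $\cS_1$. Hence $\cS_n^{\et}$ is dense. The rest of (b) holds because an \'etale tower is \'etale locally constant.

For a presheaf $\cX$ on $Sm_k$, let $\cX^+$ be its left Kan extension from smooth affine schemes to all affine $k$-schemes. A smooth algebraic stack with quasi-affine diagonal coincides, on affine schemes, with this left Kan extension of itself (\cite{e2}, Prop. A.0.4). In particular this holds for smooth schemes. It follows that, for a smooth affine $U$,
$$\sT\cX(U)=\colim_{Z\in\cS_1(U)}\cX^+(Z),$$
because both sides preserve colimits in $\cX$ and agree on representable presheaves. The stack $\cY_{n-1}$ is a disjoint union of quotients $[\cG_B/\mathbf G]$, so it is smooth with affine diagonal. Now (c) follows by induction on $n$.
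\end{proof}

\subsection{Cohomology of the stacks of towers.}\label{s.coh}
Let $G$ be $\bZ$, an abelian variety $Y'$, or $\bG_m$. Put $\delta=1$ in the last case and $\delta=0$ otherwise. Fix a smooth $k$-scheme $W$ and a torsion free abelian group $P$, and let
$$E=\epsilon_*\uHom(M(W),G\otimes P),\qquad E(U)=R\Gamma(U\times W,G)\otimes P.$$
A partial map of finite sets from $S$ to $S'$ induces a homomorphism $Y^S\to Y^{S'}$ by summation over the fibers. Hence
$$F(S)=\ker\big(H^\delta E(Y^S)\to H^\delta E(\spec k)\big),$$
the kernel of restriction to the origin, is a functor of the kind considered in \S\ref{s.towers}.

\begin{pr}\label{stackcoh}
We have $\Hom_\cD(\epsilon_*Y,E[i])=H^{i-\delta}C^\bullet(F)$ for all $i$. For $i=\delta$, the embedding of this group into $C^0(F)\subset H^\delta E(Y)$ is evaluation on the identity map of $Y$.
\end{pr}

\begin{proof}
For a smooth $U$ with a map $U\to\cS_n$, put
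$$\cR(U)=\fib\big(E(\cG_U)\to E(U)\big)\simeq\cone\big(E(U)\to E(\cG_U)\big),$$
the maps being induced by the zero section and the projection. Then $\cR(\cS_n)=\lim_U\cR(U)$ is the fiber of $E(\cY_n)\to E(\cS_n)$. Formula (\ref{bar}) for the zero abelian variety gives $\Tot E(\cS_\bullet)=0$. Therefore
\begin{equation}\label{barred}
\RHom_\cD(\epsilon_*Y,E)=\Tot\cR(\cS_\bullet).
\end{equation}

The presheaf $\cR$ is an $\bA^1$-invariant Zariski sheaf. We claim that $\cR(U)\iso\cR(U')$ for every dense open $U'\subset U$. We may assume that $P=\bZ$ and, replacing $U$ by $U\times W$, that $W$ is a point. If $G\neq\bG_m$, then $E$ itself inverts dense open immersions. If $G=\bG_m$, the fiber of $E(U)\to E(U')$ is the free abelian group on the prime divisors of $U$ disjoint from $U'$, placed in degree $1$. The same description applies to $\cG_{U'}\subset\cG_U$. Pullback identifies the two groups, because $\cG_U\to U$ is smooth with geometrically connected fibers. This proves the claim.

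Since $\mathbf G$ is open in an affine space, we get $\cR(U)\iso\cR(U\times\mathbf G)$. The map $B\to[B/\mathbf G]$ has sections Zariski locally, and $\cR$ inverts all the maps in its \v Cech nerve. The same holds for the dense open subscheme $B^{\et}\subset B$ of \'etale towers. Thus
\begin{equation}\label{chain}
\cR([B/\mathbf G])\simeq\cR(B)\simeq\cR(B^{\et})\simeq\cR([B^{\et}/\mathbf G]).
\end{equation}

If the tower over $U$ is \'etale, then $\cG_U$ is an abelian scheme and $\cR(U)$ is concentrated in degree $\delta$. In the three cases its cohomology is, respectively,
$$0,\qquad\Hom_{U\times W}(\cG_{U\times W},Y'_{U\times W})\otimes P,\qquad\Pic_{\cG_U/U}(U\times W)\otimes P,$$
where $\Pic_{\cG_U/U}$ is the functor of line bundles rigidified along the zero section. Each of these is an \'etale sheaf in $U$. By (\ref{chain}), $\cR(\cS_n)$ is concentrated in degree $\delta$, and its cohomology is the group of sections of this sheaf over $\cS_n^{\et}$. Lemma \ref{stacks}(b) now gives
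$$H^\delta\cR(\cS_n)=\prod_tF(S_n)^{\Aut(t)}=C^n(F).$$

This isomorphism is restriction to the constant towers $Z_i=U\times S_i$, so we may compute the coface maps on such towers. Transfer along a disjoint union of copies of the base is summation. The zeroth coface is transfer in $E$ along $Z_1\to U$, which gives the first term of (\ref{diff}). For $0<i<n$ the $i$-th coface comes from composition of spans, and omits $Z_i$. The last coface comes from transfer in $Y$ along $Z_n\to Z_{n-1}$, which gives $\pi^*$. Hence the spectral sequence of (\ref{barred}) has a single nonzero row, equal to $C^\bullet(F)$. The last assertion describes its edge map.
\end{proof}

\subsection{The computation.}\label{s.thext}
For a smooth $W$, let $Q=\Hom_W(Y_W,Y^\circ_W)$, with the involution given by duality. A line bundle $L$ on $Y_W$ defines a symmetric homomorphism $\lambda_L\in Q^{\bZ/2}$. We define $C(Y,W)$ by the exact sequence
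\begin{equation}\label{picseq}
0\to Y^\circ(W)\to\Pic_{Y/k}(W)\stackrel{\lambda}{\longrightarrow}Q^{\bZ/2}\to C(Y,W)\to0.
\end{equation}

\begin{Th}\label{th.ext}
Let $Y$ and $Y'$ be abelian varieties over a perfect field $k$, let $W$ be a smooth $k$-scheme, and let $P$ be a torsion free abelian group. The following assertions hold in $DM^{\eff}(k;\bZ)$.
\begin{enumerate}[(a)]
\item $\RHom(M(W)\otimes Y,P)=0$.
\item $\RHom(M(W)\otimes Y,Y'\otimes P)$ is $\Hom_W(Y_W,Y'_W)\otimes P$, placed in degree $0$.
\item $\Hom(M(W)\otimes Y,\bG_m\otimes P[i])$ is $Y^\circ(W)\otimes P$ for $i=1$, is $C(Y,W)\otimes P$ for $i=2$, and vanishes for all other $i$.
\end{enumerate}
The identifications in (b), and in (c) for $i=1$, are given by pullback along the canonical map $M(Y)\to Y$.
\end{Th}

\begin{proof}
We first compute the corresponding groups in $\cD$, using Proposition \ref{stackcoh}. For $G=\bZ$ we have $F=0$. For $G=Y'$ we have $F=\Lin_B$ with $B=\Hom_W(Y_W,Y'_W)\otimes P$, and Lemma \ref{prune} applies.

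Let $G=\bG_m$, so that $F(S)=\Pic_{Y^S/k}(W)\otimes P$. A symmetric homomorphism from $Y_W^S$ to its dual is a matrix in $\Sym_Q(S)$. Consider the sequence
\begin{equation}\label{fourterm}
0\to\Lin_{Y^\circ(W)}(S)\to\Pic_{Y^S/k}(W)\stackrel{\lambda}{\longrightarrow}\Sym_Q(S)\to\Lin_{C(Y,W)}(S)\to0,
\end{equation}
in which the last map takes the classes of the diagonal entries. It is functorial for partial maps.

By the theorem of the cube, a rigidified line bundle on $Y^S_W$ is uniquely a product of bundles pulled back from the factors and of divisorial correspondences between pairs of distinct factors. The map $\lambda$ identifies these correspondences with the off-diagonal entries. So, as a sequence of $\Aut(S)$-modules, (\ref{fourterm}) is the direct sum of an isomorphism and of the sequence of functions on $S$ with values in (\ref{picseq}). It is therefore exact, and it stays exact after tensoring with $P$ and taking invariants under any group acting on $S$. We get an exact sequence of complexes
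$$0\to C^\bullet(\Lin_{Y^\circ(W)\otimes P})\to C^\bullet(F)\to C^\bullet(\Sym_{Q\otimes P})\to C^\bullet(\Lin_{C(Y,W)\otimes P})\to0.$$
By Lemma \ref{prune}, the cohomology of $C^\bullet(F)$ is $Y^\circ(W)\otimes P$ in degree $0$, is $C(Y,W)\otimes P$ in degree $1$, and vanishes elsewhere. This proves the analogues of (a), (b) and (c) in $\cD$.

It remains to check the hypothesis of Proposition \ref{compare} for $M=Y$ and $N=\uHom(M(W),G\otimes P)$. Recall that $\bZ(1)[1]=\bG_m$ is the reduced motive of $\bA^1\setminus0$. Computing the cohomology of $U\times(\bA^1\setminus0)$ for smooth $U$, we find
\begin{equation}\label{fromGm}
\uHom(\bG_m,P)=\uHom(\bG_m,Y'\otimes P)=0,\qquad\uHom(\bG_m,\bG_m\otimes P)=P.
\end{equation}
So $\uHom(M(X)(1),N)$ is either $0$ or $\uHom(M(X\times W),P)[1]$. The required vanishing is the analogue of (a) in $\cD$, with $X\times W$ in place of $W$.
\end{proof}

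\begin{cor}\label{inthom}
If $k$ is algebraically closed and $P$ is torsion free, then
$$\uHom(Y,P)=0,\qquad\uHom(Y,Y'\otimes P)=\Hom(Y,Y')\otimes P,$$
$$\uHom(Y,\bG_m\otimes P)=Y^\circ\otimes P[-1].$$
\end{cor}

\begin{proof}
For connected $W$, every homomorphism $Y_W\to Y'_W$ is constant. Every symmetric homomorphism $Y\to Y^\circ$ comes from a line bundle (\cite{mu}, \S\S 20, 23). Thus $C(Y,W)=0$. For $P=\bZ$ the theorem now identifies the underlying sheaves, and their transfers are unique. The theorem also shows that all three objects commute with $-\otimes P$.
\end{proof}

\begin{rem}\label{rem.ps}
Take Galois cohomology of $0\to Y^\circ(\ok)\to\Pic(Y_\ok)\to NS(Y_\ok)\to0$. This identifies $\Hom(Y,\bG_m[2])=C(Y,\spec k)$ with the group of classes $c_\lambda\in H^1(k,Y^\circ)$ attached in \cite{ps} to the symmetric homomorphisms $\lambda$. The group is killed by $2$, and \cite{ps} contains Jacobians over $\bQ$ for which it is nonzero. Such a $Y$ is not a direct summand of $M(X)$ in $DM^{\eff}(k;\bZ)$ for any smooth $X$, because $\Hom(M(X),\bG_m[2])=0$.
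\end{rem}

\section{The Albanese functor}\label{s.alb}

\subsection{Galois motives.}\label{s.gm}
We return to coefficients in a subring $A\subset\bQ$ and omit $-\otimes A$ from the notation for sheaves. The results of \S\ref{s.ext} remain available, since $A$ can be absorbed into $P$. Put $\Gamma=\Gal(\ok/k)$. Let
$$f^*:DM^{\eff}(k;A)\to DM^{\eff}(\ok;A)$$
be the base change functor. Its kernel is a tensor ideal. So Galois motives form a tensor category, on which $f^*$ is monoidal and conservative. We write $\Hom_{\gal}$ for morphisms in this category.

A {\it test sheaf} is one of the sheaves $\bZ$, $\bG_m$ or $Y$ over $\ok$, where $Y$ is an abelian variety. We call a Galois motive $V$ {\it small} if, for every test sheaf $G$, the complex $\RHom(f^*V,G)$ is bounded and
$$\uHom(f^*V,G)\otimes P\iso\uHom(f^*V,G\otimes P)$$
for all torsion free $P$. Small motives form a thick subcategory. It contains the geometric motives, which are compact over $\ok$. By (\ref{fromGm}) and Corollary \ref{inthom} it also contains the 1-motives.

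\begin{pr}\label{descent}
Let $V$ be a Galois motive and $N$ a 1-motive over $k$. Then
\begin{equation}\label{totgal}
\RHom_{\gal}(V,N)=\Tot\RHom\big(f^*V,\,f^*N\otimes \mathrm{Cont}(\Gamma^\bullet,\bZ)\big),
\end{equation}
where $\mathrm{Cont}$ denotes continuous functions. If $V$ is small, there is a convergent spectral sequence of Galois cohomology with discrete coefficients, natural in $V$ and $N$,
\begin{equation}\label{ss}
E_2^{a,b}=H^a\big(\Gamma,\Hom(f^*V,f^*N[b])\big)\Rightarrow\Hom_{\gal}(V,N[a+b]).
\end{equation}
\end{pr}

For geometric $V$ this is Proposition 4.5 of \cite{vol}.

\begin{proof}
View motives as presheaves of complexes. Let $f_*$ be the right adjoint of $f^*$ and put $\Omega=f_*f^*$. Then $\Omega N(X)=\colim N(X_{k'})$, where $k'$ runs over the finite Galois extensions of $k$ in $\ok$. So $\Omega$ is tensor product with the Artin motive attached to the $\Gamma$-module $\mathrm{Cont}(\Gamma,\bZ)$, and
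$$f^*\Omega^nN=f^*N\otimes \mathrm{Cont}(\Gamma^n,\bZ).$$

Put $\widehat N=\Tot\Omega^{\bullet+1}N$. It is a limit of objects in the image of $f_*$, so it is right orthogonal to the kernel of $f^*$. By Shapiro's lemma, $\widehat N(X_{k'})$ is the cohomology of $\Gal(\ok/k')$ with coefficients in the bounded complex $\Omega N(X)$. Passing to the colimit over $k'$ gives $\Omega N\iso\Omega\widehat N$. The functor $f_*$ is conservative, because every smooth $\ok$-scheme is a union of components of some $X_\ok$. Hence $f^*N\iso f^*\widehat N$. It follows that $\RHom_{\gal}(V,N)=\RHom(V,\widehat N)$, which is (\ref{totgal}).

The groups $\mathrm{Cont}(\Gamma^n,\bZ)$ are torsion free. So, for small $V$, the rows of the first page of the spectral sequence of (\ref{totgal}) are the complexes of continuous cochains of $\Gamma$ with values in the discrete modules $\Hom(f^*V,f^*N[b])$. Only finitely many rows are nonzero.
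\end{proof}

In particular, if $V$ is small and $\Hom(f^*V,f^*N[b])=0$ for $b<i$, then
\begin{equation}\label{lift}
\Hom_{\gal}(V,N[i])=\Hom(f^*V,f^*N[i])^\Gamma.
\end{equation}

\subsection{Vologodsky's conjecture.}\label{s.conj}

\begin{Th}\label{th.ff}
For every perfect field $k$ and every subring $A\subset\bQ$, the functor
$$\iota:D^b(\cM_1(k;A))\to DM^{\eff}_{\gal}(k;A)$$
is fully faithful.
\end{Th}

\begin{proof}
Assume first that $k=\ok$. By the weight filtration, it suffices to compare morphisms between shifts of the 1-motives $[\bZ\to0]$, $[0\to Y]$ and $[0\to\bG_m]$. According to (\cite{vol}, Prop. 4.4), the only such groups in $D^b(\cM_1(k;A))$ that can be nonzero are the groups of homomorphisms between objects of equal weight, and
$$\Ext^1([\bZ\to0],[0\to G])=G(k)\otimes A\qquad(G=Y\text{ or }\bG_m),$$
$$\Ext^1([0\to Y],[0\to\bG_m])=Y^\circ(k)\otimes A.$$

If the source is $[\bZ\to0]$, the motivic groups are the cohomology of $\spec k$, and $\iota$ sends the class of $[\bZ\stackrel{u}{\to}G]$ to $\pm u(1)$. If the source is $[0\to\bG_m]$, we use (\ref{fromGm}). If the source is $[0\to Y]$, Corollary \ref{inthom} shows that the motivic groups are the ones listed. On homomorphisms $\iota$ is the identity. An extension $0\to\bG_m\to G\to Y\to0$ is sent to a morphism $Y\to\bG_m[1]$ whose pullback to $M(Y)$ is, up to sign, the class of the torsor $G$ in $\Pic(Y)$. By the Barsotti--Weil formula and the last assertion of Theorem \ref{th.ext}, $\iota$ is bijective on this group too.

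Now let $k$ be arbitrary, and let $M$ and $N$ be 1-motives over $k$. By the case just treated, (\ref{ss}) reads
$$H^a\big(\Gamma,\Ext^b(M_\ok,N_\ok)\big)\Rightarrow\Hom_{\gal}(M,N[a+b]),$$
with $\Ext$ taken in $\cM_1(\ok;A)$. So $\iota$ is bijective in degrees $\leq0$. We check the remaining condition of Lemma \ref{efface}.

Let $k'/k$ be a finite Galois extension and $u:N_{k'}\to N'$ an admissible monomorphism over $k'$. The composition
$$N\to R_{k'/k}N_{k'}\to R_{k'/k}N'$$
is an admissible monomorphism over $k$: over $\ok$ the first map is split, and the second is the product of the conjugates of $u$. By Shapiro's lemma, the map it induces on $E_2^{a,b}$ is
$$H^a\big(\Gamma,\Ext^b(M_\ok,N_\ok)\big)\to H^a\big(\Gal(\ok/k'),\Ext^b(M_\ok,N'_\ok)\big),$$
restriction followed by $u_*$.

Every class with $a+b>0$ is killed by a map of this form. If $a>0$, take $u$ to be the identity and $k'$ large. If $a=0$, the class is a Yoneda class of positive degree over $\ok$. It is killed by an admissible monomorphism over $\ok$, and this monomorphism is defined over some $k'$.

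Thus, for $i>0$, any element of $\Hom_{\gal}(M,N[i])$ can be moved one step deeper in the filtration of the spectral sequence by an admissible monomorphism. After at most $i+1$ steps it vanishes. Lemma \ref{efface} completes the proof.
\end{proof}

\begin{rem}
For $k=\bC$, Deligne's Hodge realization identifies $\cM_1(\bC;\bZ)$ with the exact category $MHS_1^\bZ$ of (\cite{vol}, \S 3.5). So $D^b(MHS_1^{\bZ})$ is a full subcategory both of the derived category of enriched Hodge structures and of $DM^{\eff}(\bC;\bZ)$.
\end{rem}

\subsection{Motivic Albanese functor.}\label{s.lalb}
Let $\cV$ be the smallest thick subcategory of $DM^{\eff}_{\gal}(k;A)$ which is closed under tensor products and contains the geometric motives and the 1-motives. Let $\cK$ be the category of Galois motives $K$ such that
$$\uHom(f^*K,G\otimes P)=0$$
for all test sheaves $G$ and all torsion free $P$. It is a thick tensor ideal. By (\ref{totgal}) it is left orthogonal to the essential image $\cB$ of $\iota$.

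\begin{Th}\label{th.alb}
Let $k$ be any perfect field and $A$ any subring of $\bQ$.
\begin{enumerate}[(a)]
\item The functor $\iota:D^b(\cM_1(k;A))\to\cV$ has a left adjoint $\LAlb_A$, and $\LAlb_A\circ\iota\simeq Id$. For every $V\in\cV$, the fiber of $V\to\iota\LAlb_A(V)$ lies in $\cK$.
\item The functor $\LAlb_A$ induces an equivalence
$$\cV/(\cV\cap\cK)\iso D^b(\cM_1(k;A)).$$
Consequently $D^b(\cM_1(k;A))$ has a symmetric monoidal structure for which $\LAlb_A$ is symmetric monoidal.
\end{enumerate}
\end{Th}

\begin{proof}
Call a Galois motive $V$ {\it good} if there is a distinguished triangle $K\to V\to\iota M$ with $K\in\cK$. By Theorem \ref{th.ff}, $\cB$ is a triangulated subcategory. Since $\Hom_{\gal}(\cK,\cB)=0$, the good motives form a triangulated subcategory, and $M$ corepresents $\Hom_{\gal}(V,\iota(-))$. The category $\cM_1(k;A)$ has kernels, so it is idempotent complete, and then so is its bounded derived category (\cite{bs}, Th. 2.8). Hence direct summands of good motives are good.

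Both assertions follow once we know that every object of $\cV$ is good. As $\cK$ is a tensor ideal, it is enough to treat the motives of smooth affine schemes and the tensor products of two pure 1-motives.

\medskip
{\it Step 1.} Call a small motive $V$ {\it toric} if it has the following properties.
\begin{enumerate}[(1)]
\item $\uHom(f^*V,G)=0$ when $G$ is $\bZ$ or an abelian variety.
\item $\uHom(f^*V,\bG_m)$ is constant. That is, for every connected smooth $\ok$-scheme $W$, the map $\RHom(f^*V,\bG_m)\to\RHom(f^*V\otimes M(W),\bG_m)$ is an isomorphism.
\item The $A$-modules $H^i(V):=\Hom(f^*V,\bG_m[i])$ are finitely generated.
\end{enumerate}
Toric motives form a triangulated subcategory. By (\ref{fromGm}) it contains every torus $T$, and $H^*(T)$ is the character lattice of $T$, tensored with $A$ and placed in degree $0$. We show that toric motives are good.

Choose $a\leq b$ such that $H^i(V)=0$ outside $[a,b]$ and $H^a(V)$ is torsion free, possibly zero. We use induction on $b-a$.

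Suppose that $a=b$. Write $H^a(V)=\Xi\otimes A$ for a $\Gamma$-stable lattice $\Xi$, and let $T$ be the torus with character lattice $\Xi$. The complex $\RHom(f^*V,f^*T)$ is $\Hom(\Xi,H^a(V))$, placed in degree $a$. By (\ref{lift}), the inclusion of $\Xi$ defines a morphism $V\to T[a]$ which induces an isomorphism on $H^*$. Its fiber is toric with $H^*=0$, so it lies in $\cK$.

Suppose that $a<b$. Apply (\ref{ss}) to the tori $R_{k'/k}\bG_m$ and pass to the colimit over $k'$. By Shapiro's lemma we get
$$\colim_{k'}\Hom_{\gal}(V,R_{k'/k}\bG_m[b])=H^b(V).$$
Lifting a finite set of generators, we find a torus $T$ and a morphism $V\to T[b]$ for which $H^0(T)\to H^b(V)$ is surjective. Its fiber $V'$ is toric, and $H^i(V')=0$ for $i\geq b$. The module $H^{b-1}(V')$ is an extension of a submodule of $H^0(T)$ by $H^{b-1}(V)$, and the lower groups are unchanged. So the induction hypothesis applies to $V'$ with the interval $[a,b-1]$, and $V$ is good.

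\medskip
{\it Step 2.} Let $X$ be a smooth affine $k$-scheme, and let $X_j$ be the connected components of $X_\ok$. The product of their Albanese varieties descends, by its universal property, to an abelian variety $\Alb(X)$ over $k$.

Let $V_1$ be the fiber of the map from $M(X)$ to the lattice spanned by the $X_j$. Then $f^*V_1$ is the sum of the reduced motives $\overline M(X_j)$. For every abelian variety $Y$ over $\ok$, the complex $\RHom(f^*V_1,Y)$ is $\Hom(\Alb(X)_\ok,Y)\otimes A$, placed in degree $0$. By (\ref{lift}), the identity of $\Alb(X)$ defines a morphism $V_1\to\Alb(X)$. Let $V_2$ be its fiber. It suffices to show that the small motive $V_2$ is toric.

Let $W$ be a connected smooth $\ok$-scheme. A morphism $X_j\times W\to Y$ is the sum of a morphism from $X_j$ and a morphism from $W$. Together with Theorem \ref{th.ext}(a),(b), this gives (1).

Every unit on $X_j\times W$ is a product of units on the two factors. So the complex $\RHom(\overline M(X_j)\otimes\overline M(W),\bG_m)$ is concentrated in degree $1$, where it is the group of classes of divisorial correspondences on $X_j\times W$, tensored with $A$. Pullback of the Poincar\'e bundle identifies this group of classes with
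$$\Alb(X_j)^\circ(W)/\Alb(X_j)^\circ(\ok)$$
(\cite{la}, Ch. VI, \S 2). Comparing with Theorem \ref{th.ext}(c), we get (2).

By Corollary \ref{inthom}, property (3) follows if $\cO(X_j)^*/\ok^*$ and the kernel and cokernel of $\Alb(X_j)^\circ(\ok)\to\Pic(X_j)$ are finitely generated. Choose a normal projective compactification $\overline X_j$. The group $\cO(X_j)^*/\ok^*$ embeds into the group of divisors supported on the boundary, and $\Pic(X_j)$ is the quotient of the class group $\mathrm{Cl}(\overline X_j)$ by the classes of those divisors. Pullback identifies $\Alb(X_j)^\circ(\ok)$ with the subgroup of algebraically trivial classes in $\mathrm{Cl}(\overline X_j)$ (\cite{la}, Ch. VI, \S 1). The quotient by that subgroup is finitely generated by the theorem of the base (\cite{ln}). Both results hold for projective varieties that are nonsingular in codimension one. This gives (3), and so $M(X)$ is good.

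\medskip
{\it Step 3.} Let $\Lambda$ be a lattice and $M$ a pure 1-motive. Over $\ok$, the tensor product of $\Lambda$ and $\iota M$ is canonically isomorphic to $\iota(\Lambda\otimes_\bZ M)$. By (\ref{lift}) this isomorphism comes from a morphism of Galois motives, which is invertible because $f^*$ is conservative. So this tensor product lies in $\cB$.

Finally, let each of $G_1$, $G_2$ be an abelian variety or a torus. For a test sheaf $G$ and a torsion free $P$ we have
$$\uHom(f^*(G_1\otimes G_2),G\otimes P)=\uHom\big(f^*G_1,\uHom(f^*G_2,G\otimes P)\big).$$
By (\ref{fromGm}) and Corollary \ref{inthom}, this vanishes unless $G=\bG_m$ and both $G_i$ are abelian varieties. In that case it is the constant complex $\Hom(G_{1,\ok},G^\circ_{2,\ok})\otimes A\otimes P[-1]$. Thus $G_1\otimes G_2$ is small and toric, hence good.
\end{proof}

\begin{rem}
By uniqueness of adjoints, $\LAlb_A$ extends the functor of (\cite{vol}, Th. 1). Step 3 also computes the new tensor product on pure 1-motives. The product of $[0\to Y]$ and $[0\to Y']$ is $[0\to T]$, where $T$ is the torus with character lattice $\Hom(Y_\ok,Y'^{\circ}_\ok)$. The product of a torus with a torus or with an abelian variety is zero.
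\end{rem}

\begin{thebibliography}{EHKSY2}

\bibitem[BE]{be} T. Bachmann, E. Elmanto, {\it Voevodsky's slice conjectures via Hilbert schemes}, arXiv:1912.01595.

\bibitem[BS]{bs} P. Balmer, M. Schlichting, {\it Idempotent completion of triangulated categories}, J. Algebra 236 (2001).

\bibitem[BK]{bk} L. Barbieri-Viale, B. Kahn, {\it On the derived category of 1-motives}, Ast\'erisque 381 (2016); arXiv:1009.1900.

\bibitem[Bo]{bon} M. Bondarko, {\it $\bZ[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011).

\bibitem[BLR]{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud, {\it N\'eron models}, Springer, 1990.

\bibitem[Br]{br} L. Breen, {\it Extensions of abelian sheaves and Eilenberg--MacLane algebras}, Invent. Math. 9 (1969).

\bibitem[CD]{cd} D.-C. Cisinski, F. D\'eglise, {\it Triangulated categories of mixed motives}, Springer, 2019; arXiv:0912.2110.

\bibitem[EHKSY1]{e1} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, {\it Motivic infinite loop spaces}, Camb. J. Math. 9 (2021); arXiv:1711.05248.

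\bibitem[EHKSY2]{e2} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo, M. Yakerson, {\it Modules over algebraic cobordism}, Forum Math. Pi 8 (2020); arXiv:1908.02162.

\bibitem[EGS]{egs} P. Engel, O. de Gaay Fortman, S. Schreieder, {\it Matroids and the integral Hodge conjecture for abelian varieties}, preprint, 2025.

\bibitem[HK{\O}]{hko} M. Hoyois, S. Kelly, P. A. {\O}stv{\ae}r, {\it The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017); arXiv:1305.5690.

\bibitem[La]{la} S. Lang, {\it Abelian varieties}, Interscience, 1959.

\bibitem[LN]{ln} S. Lang, A. N\'eron, {\it Rational points of abelian varieties over function fields}, Amer. J. Math. 81 (1959).

\bibitem[Le]{le} M. Levine, {\it The homotopy coniveau tower}, J. Topol. 1 (2008).

\bibitem[Lu]{lu} J. Lurie, {\it Higher algebra}, 2017.

\bibitem[Mu]{mu} D. Mumford, {\it Abelian varieties}, Oxford University Press, 1970.

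\bibitem[Or]{or} F. Orgogozo, {\it Isomotifs de dimension inf\'erieure ou \'egale \`a un}, Manuscripta Math. 115 (2004).

\bibitem[Pi]{pi} T. Pirashvili, {\it Andr\'e--Quillen homology via functor homology}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[PS]{ps} B. Poonen, M. Stoll, {\it The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999).

\bibitem[R{\O}]{ro} O. R\"ondigs, P. A. {\O}stv{\ae}r, {\it Modules over motivic cohomology}, Adv. Math. 219 (2008).

\bibitem[Sp]{sp} M. Spitzweck, {\it Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).

\bibitem[V1]{voe1} V. Voevodsky, {\it Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

\bibitem[V2]{voe2} V. Voevodsky, {\it Cancellation theorem}, Doc. Math., Extra Volume Suslin (2010).

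\bibitem[V3]{voe3} V. Voevodsky, {\it Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES 112 (2010).

\bibitem[Voi]{voi} C. Voisin, {\it Cycle classes on abelian varieties and the geometry of the Abel--Jacobi map}, Pure Appl. Math. Q. 20 (2024).

\bibitem[Vol]{vol} V. Vologodsky, {\it Some applications of weight structures of Bondarko}, arXiv preprint, 2011.

\end{thebibliography}

\end{document}
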